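\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Symplectic realization of Hamiltonian dynamics on algebroids]
{A short proof of the symplectic realization of Hamiltonian dynamics
on algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balseiro, de Le\'on, Marrero and Mart\'{\i}n de Diego showed that the
Hamiltonian dynamics on an arbitrary algebroid is governed by an exact
symplectic equation. We give a short, self-contained proof of their
result. The bracket of the symplectic algebroid is written, up to a
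tensor, as the difference of two connections which preserve the
canonical $2$-form. Exactness, the Hamilton equations and closedness
then take a few lines each. The argument covers every choice of
auxiliary data in the original construction, and it turns the
sufficient condition for closedness into a necessary and sufficient one.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a classical system with configuration manifold $Q$ and
Hamiltonian $H:T^*Q\to\R$ is the flow of the vector field $X_H$ which
solves
\begin{equation}\label{classical}
i_{X_H}\omega_Q=dH,\qquad \omega_Q=-d\lambda_Q,
\end{equation}
where $\lambda_Q$ is the Liouville form. Nonholonomic and gradient
systems do not fit this equation as it stands. They do have a
Hamiltonian description once $TQ$ is replaced by an \emph{algebroid}
$E$, a vector bundle with two anchors and a bracket which need be
neither skew-symmetric nor Jacobi \cite{BLMM,GGU,GU}. The dynamics is
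then defined by a linear contravariant tensor on $E^*$.

One may ask whether this dynamics still comes from an equation like
\eqref{classical}, posed on the $E$-tangent bundle to $E^*$. This was
known for Lie algebroids \cite{LMM,Ma} and for skew-symmetric algebroids
\cite{PP}; see also \cite{Jo}, where the two descriptions are compared
for skew-symmetric algebroids whose anchor preserves brackets. The
general case is the main result of \cite{BLMM}. It consists of three
theorems: the left $E$-tangent bundle to $E^*$ is an exact symplectic
algebroid, its symplectic equation gives the Hamiltonian dynamics, and
its symplectic section is closed under a Bianchi-type condition.

The proof in \cite{BLMM}, which is the only one we know in this
generality, prescribes the bracket on the four kinds of pairs of
horizontal and vertical lifts and extends it to all sections. The
symplectic section is computed on each kind of pair, and its
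differential on each of four kinds of triples. The two vector fields
are compared through their expressions in Christoffel symbols.

Our method is as follows. A connection on $E$ lifts to a connection
$\nabla$ on the pull-back of $E\oplus E^*$ to $E^*$. The canonical
$2$-form of this bundle is parallel, and the covariant derivative of
the Liouville section is one of the two terms of that $2$-form. We lift
two connections and put
\[
\BB(u,v)=\nabla^l_uv-\nabla^r_vu+S(u,v),
\]
with $S$ a vertical tensor. This is a bracket on all sections from the
outset. The two connections contribute the two terms of the canonical
form, which gives exactness. Their mean is a symplectic connection
whose torsion comes from $S$ alone, which settles closedness. The
Hamilton equations reduce to one identity for affine functions. No
step is split into cases.

The structure obtained is that of \cite{BLMM}, and so is the idea of
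writing the bracket of $E$ as a difference of connections. What we add
is the use of the same device one level higher, over $E^*$. The
relation between the torsion of a connection and the differential of a
parallel form is classical; for Lie algebroids see
\cite[Section 2]{LS}. Two special situations are close to ours. In
\cite[Theorem 4.2]{LSBC}, a flat torsion-free connection on a Lie
algebroid $E$ makes $E\oplus E^*$ a symplectic Lie algebroid over $Q$.
In \cite{BK}, closedness of the canonical form of $T^*Q$ is deduced
from the first Bianchi identity. We use no result of these papers in
the proofs.

Sections \ref{s2} and \ref{s3} contain the definitions. The first two
theorems are proved in Section \ref{s4} and the third in Section
\ref{s5}. Section \ref{s6} illustrates them with two mechanical
systems, and an appendix fixes our conventions on connections.

\section{Algebroids and their Hamiltonian dynamics}\label{s2}

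\begin{definition}[\cite{GU}]
An \emph{algebroid structure} on a vector bundle $E\to Q$ consists of
two bundle maps $\rho^l,\rho^r:E\to TQ$, the \emph{anchors}, and an
$\R$-bilinear bracket $B$ on $\Gamma(E)$ such that
\begin{equation}\label{leibniz}
B(f\sigma,f'\sigma')=f\rho^l(\sigma)(f')\,\sigma'
-f'\rho^r(\sigma')(f)\,\sigma+ff'B(\sigma,\sigma')
\end{equation}
for $f,f'\in C^\infty(Q)$ and $\sigma,\sigma'\in\Gamma(E)$.
\end{definition}

Let $\tau:E^*\to Q$ be the projection. Throughout, $p$ is a point of
$E^*$ and $q=\tau(p)$. Functions and sections over $Q$ are identified
with their pull-backs by $\tau$. A section $\sigma\in\Gamma(E)$ defines
the function $\widehat\sigma(p)=p(\sigma(q))$. Functions of the form
$\widehat\sigma+f$, with $f\in C^\infty(Q)$, are called \emph{affine}.
Fibred coordinates are of this form, so \emph{every covector at $p$ is
the differential at $p$ of an affine function}.

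The linear tensor $\Pi$ of the algebroid \cite{GU} is the
$2$-contravariant tensor on $E^*$ whose bracket $\{H,F\}=\Pi(dH,dF)$
satisfies, with the signs of \cite{BLMM},
\begin{equation}\label{Pi}
-\{\widehat\sigma+f,\widehat{\sigma'}+f'\}
=\widehat{B(\sigma,\sigma')}+\rho^l(\sigma)f'-\rho^r(\sigma')f .
\end{equation}
The \emph{Hamiltonian vector field} of $H\in C^\infty(E^*)$ is given by
$X_H(F)=-\{H,F\}$.

\section{Exact symplectic algebroids and Hamiltonian sections}\label{s3}

We recall the terminology of \cite{BLMM}. Let
$(\BB,\varrho^l,\varrho^r)$ be an algebroid structure on $W\to M$. The
differential of $\lambda\in\Gamma(W^*)$ is the tensor
\begin{equation}\label{dlr}
(d^{lr}\lambda)(u,v)=\varrho^l(u)\big(\lambda(v)\big)
-\varrho^r(v)\big(\lambda(u)\big)-\lambda\big(\BB(u,v)\big).
\end{equation}

\begin{definition}
The algebroid $W$ is \emph{exact symplectic} if it has a section
$\lambda\in\Gamma(W^*)$ for which $\Omega=-d^{lr}\lambda$ is
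skew-symmetric and nondegenerate.
\end{definition}

In that case each $H\in C^\infty(M)$ has a \emph{right Hamiltonian
section} $\xi_H\in\Gamma(W)$, determined by the analogue of
\eqref{classical}:
\begin{equation}\label{xi}
\Omega(\xi_H,v)=\varrho^r(v)H\qquad\text{for all }v\in W.
\end{equation}
The \emph{left-right Hamiltonian vector field} of $H$ is
$\varrho^l(\xi_H)$.

\section{The exact symplectic formulation of the dynamics}\label{s4}

From now on $W$ is the vector bundle $\tau^*(E\oplus E^*)$ over $E^*$,
with fibre $W_p=E_q\oplus E_q^*$. We write its elements, and its
sections, as
\[
u=(a,\alpha),\qquad v=(b,\beta),\qquad w=(c,\gamma).
\]
It carries a \emph{Liouville section} and a nondegenerate
skew-symmetric form,
\[
\lambda(v)=p(b),\qquad \Omega(u,v)=\beta(a)-\alpha(b).
\]
We begin with a statement about a single connection, in which no
bracket appears (see Appendix \ref{app} for the definitions).

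\begin{prop}\label{lift}
Let $\rho:E\to TQ$ be a bundle map and $D$ a $\rho$-connection on $E$.
There are a unique bundle map $\varrho:W\to TE^*$ and a unique
$\varrho$-connection $\nabla$ on $W$ such that
\begin{align}
\varrho(u)(\widehat\sigma+f)&=\alpha(\sigma)+p(D_a\sigma)+\rho(a)f,
\label{anchor}\\
\nabla_u(\sigma,\kappa)&=(D_a\sigma,D_a\kappa)\label{conn}
\end{align}
for $u\in W_p$, $f\in C^\infty(Q)$, $\sigma\in\Gamma(E)$ and
$\kappa\in\Gamma(E^*)$. They satisfy
\begin{equation}\label{key}
\nabla_u\Omega=0,\qquad (\nabla_u\lambda)(v)=\alpha(b).
\end{equation}
\end{prop}

\begin{proof}
Take local coordinates $q^i$ on $Q$, a local basis $e_j$ of $E$ with
fibre coordinates $p_j=\widehat{e_j}$, and a local basis $s_k$ of
$E\oplus E^*$. Put
\[
\varrho(u)=\rho(a)^i\frac{\partial}{\partial q^i}
+\big(\alpha(e_j)+p(D_ae_j)\big)\frac{\partial}{\partial p_j},
\qquad
\nabla_u(F^ks_k)=\varrho(u)(F^k)\,s_k+F^kD_as_k ,
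\]
where the $F^k$ are functions on $E^*$. The Leibniz rule for $D$ gives
\eqref{anchor} and \eqref{conn}. These conditions determine $\varrho$
and $\nabla$ over any open subset of $Q$, so the local definitions
agree on overlaps.

Since $\nabla_u\Omega$ and $\nabla_u\lambda$ are tensors, they may be
computed on sections $(\sigma,\kappa)$ coming from $Q$. On such sections
$\nabla_u$ acts as $D_a$, and on their pairings $\varrho(u)$ acts as
$\rho(a)$. Hence $\nabla_u\Omega=0$, by the definition \eqref{dual} of
the dual connection. Finally, by \eqref{anchor},
\[
(\nabla_u\lambda)(\sigma,\kappa)
=\varrho(u)\widehat\sigma-p(D_a\sigma)=\alpha(\sigma).\qedhere
\]
\end{proof}

Now let $(B,\rho^l,\rho^r)$ be an algebroid structure on $E$. Choose any
$\rho^l$-connection $D^l$ and define $D^r$ by
\begin{equation}\label{split}
B(\sigma,\sigma')=D^l_\sigma\sigma'-D^r_{\sigma'}\sigma .
\end{equation}
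By \eqref{leibniz}, $D^r$ is a $\rho^r$-connection. Let
$(\varrho^l,\nabla^l)$ and $(\varrho^r,\nabla^r)$ be the lifts of $D^l$
and $D^r$ given by Proposition \ref{lift}. Choose also any tensor
$(a,b,c)\mapsto R(a,b)c$ of type $(1,3)$ on $E$, for instance $R=0$.
For $u,v\in\Gamma(W)$, set
\begin{equation}\label{bracket}
\BB(u,v)=\nabla^l_uv-\nabla^r_vu+S(u,v),
\qquad S(u,v)=\big(0,\,p\circ R(a,b)\big).
\end{equation}

The \emph{left $E$-tangent bundle to $E^*$} is the bundle
$\TT^E_lE^*\to E^*$ with fibres
\[
(\TT^E_lE^*)_p=\{(a,X)\in E_q\times T_pE^*\ :\ T\tau(X)=\rho^l(a)\}.
\]
By \eqref{anchor}, $\varrho^l(a,\alpha)$ projects to $\rho^l(a)$, and
$\varrho^l(0,\alpha)$ is the vertical lift of $\alpha$. Thus
$u\mapsto(a,\varrho^l(u))$ is an isomorphism of $W$ onto $\TT^E_lE^*$,
and we use it to identify the two bundles.

The next two statements are Theorems 4.2 and 4.3 of \cite{BLMM}.

\begin{theo}\label{exact}
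For every choice of $D^l$ and $R$, the triple
$(\BB,\varrho^l,\varrho^r)$ is an algebroid structure on $\TT^E_lE^*$,
and $-d^{lr}\lambda=\Omega$. In particular, $\TT^E_lE^*$ is an exact
symplectic algebroid.
\end{theo}

\begin{theo}\label{hamilton}
For every $H\in C^\infty(E^*)$, the left-right Hamiltonian vector field
$\varrho^l(\xi_H)$ of this structure equals $X_H$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{exact}]
As $\nabla^l,\nabla^r$ are connections and $S$ is a tensor, $\BB$ obeys
the Leibniz rule \eqref{leibniz} with anchors $\varrho^l,\varrho^r$.
Insert \eqref{bracket} in \eqref{dlr}. Since $\lambda(S(u,v))=0$, we
obtain from \eqref{key}
\[
(d^{lr}\lambda)(u,v)=(\nabla^l_u\lambda)(v)-(\nabla^r_v\lambda)(u)
=\alpha(b)-\beta(a)=-\Omega(u,v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hamilton}]
At a point $p$ both vector fields depend only on $dH(p)$. So we may
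take $H=\widehat\sigma+f$ and test on $F=\widehat{\sigma'}+f'$. By
\eqref{anchor}, equation \eqref{xi} for $\xi_H(p)=(a,\alpha)$ reads
\[
\beta(a)-\alpha(b)=\beta(\sigma)+p(D^r_b\sigma)+\rho^r(b)f
\qquad\text{for all }(b,\beta),
\]
that is,
\begin{equation}\label{solution}
a=\sigma(q),\qquad \alpha(b)=-p(D^r_b\sigma)-\rho^r(b)f .
\end{equation}
Using \eqref{anchor} again, and then \eqref{split} and \eqref{Pi}, we
find at $p$
\[
\varrho^l(\xi_H)F
=p\big(D^l_\sigma\sigma'-D^r_{\sigma'}\sigma\big)
+\rho^l(\sigma)f'-\rho^r(\sigma')f=-\{H,F\}.\qedhere
\]
\end{proof}

\begin{remark}\label{same}
These are exactly the structures of \cite{BLMM}. There the data are a
pair of connections satisfying \eqref{split} and a tensor $R$. The
sections $(\sigma,0)$ and $(0,\kappa)$ are the $D^l$-horizontal and the
vertical lifts of that paper, and \eqref{anchor} gives the anchors
\cite[(4.4)]{BLMM}. By \eqref{conn} and \eqref{split},
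\[
\BB\big((\sigma,\kappa),(\sigma',\kappa')\big)
=\big(B(\sigma,\sigma'),\;
D^l_\sigma\kappa'-D^r_{\sigma'}\kappa+p\circ R(\sigma,\sigma')\big),
\]
which is the sum of the four rules \cite[(4.5)]{BLMM}. A bracket is
determined by its anchors and its values on such sections, so the two
brackets coincide. The Liouville sections are also the same.
\end{remark}

\begin{remark}
If $\sigma,\sigma'$ are sections through $a,b$, then \eqref{anchor}
gives, on $\TT^E_lE^*$,
\[
\Omega\big((a,X),(b,Y)\big)=Y(\widehat\sigma)-X(\widehat{\sigma'})
+p\big(D^l_\sigma\sigma'-D^l_{\sigma'}\sigma\big).
\]
When $B$ is skew-symmetric, the mean of $D^l$ and $D^r$ may replace both
of them in \eqref{split}. The last term is then $p(B(\sigma,\sigma'))$,
and $\Omega$ is the connection-independent form of \cite{LMM,PP}.
\end{remark}

\section{Closedness of the symplectic section}\label{s5}

For a bilinear map $K$ we write $K^A(x,y)=\frac12(K(x,y)-K(y,x))$, and
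we put $\varrho^A=\frac12(\varrho^l+\varrho^r)$. As in \cite{BLMM},
$\Omega$ is called \emph{closed} if its skew-symmetric differential
\[
(d^A\Omega)(u,v,w)=\cyc\Big(\varrho^A(u)\big(\Omega(v,w)\big)
-\Omega\big(\BB^A(u,v),w\big)\Big)
\]
vanishes. The sum runs over the cyclic permutations of $u,v,w$.

\begin{theo}\label{closed}
For every choice of $D^l$ and $R$,
\[
(d^A\Omega)(u,v,w)=p\Big(\cyc R^A(a,b)c\Big).
\]
Hence $\Omega$ is closed if and only if $\cyc R^A(a,b)c=0$ for all
$a,b,c$. In particular, it is closed whenever $R(a,b)=-R(b,a)$ and $R$
satisfies the first Bianchi identity $\cyc R(a,b)c=0$, for example when
$R=0$.
\end{theo}

\begin{proof}
The mean $\nabla=\frac12(\nabla^l+\nabla^r)$ is a
$\varrho^A$-connection. By \eqref{key} it preserves $\Omega$, so
\[
\cyc\varrho^A(u)\big(\Omega(v,w)\big)
=\cyc\big(\Omega(\nabla_uv,w)-\Omega(\nabla_uw,v)\big)
=\cyc\Omega(\nabla_uv-\nabla_vu,w).
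\]
By \eqref{bracket}, $\BB^A(u,v)=\nabla_uv-\nabla_vu+S^A(u,v)$. Therefore
\[
(d^A\Omega)(u,v,w)=-\cyc\Omega\big(S^A(u,v),w\big)
=\cyc p\big(R^A(a,b)c\big).\qedhere
\]
\end{proof}

\begin{remark}
The last assertion of the theorem is \cite[Theorem 5.1]{BLMM}. The
formula shows that the skew-symmetry of $R$ assumed there is not needed.
\end{remark}

\section{Two examples}\label{s6}

Both examples are taken from \cite{BLMM}. Let $\mathcal G$ be a
Riemannian metric on $Q$, with Levi-Civita connection
$\nabla^{\mathcal G}$. When $\rho^l$ is the inclusion of a subbundle
$E\subset TQ$, formula \eqref{anchor} says that the integral curves of
$\varrho^l(a,\alpha)$ are the solutions of $\dot q=a$,
$D^l_{\dot q}\,p=\alpha$.

\subsection{A symmetric bracket: gradient extensions}
Let $E=TQ$, $\rho^l=-\rho^r=\mathrm{id}$ and
$B(X,Y)=\nabla^{\mathcal G}_XY+\nabla^{\mathcal G}_YX$. We may take
$D^l=-D^r=\nabla^{\mathcal G}$. For $H=\widehat Y$, formula
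\eqref{solution} gives $\xi_H=(Y,\,p\circ\nabla^{\mathcal G}Y)$. The
equations of motion are those of the gradient extension of $Y$:
\[
\dot q^i=Y^i,\qquad
\dot p_j=p_k\Big(\frac{\partial Y^k}{\partial q^j}
+2\Gamma^k_{ij}Y^i\Big).
\]

\subsection{A skew-symmetric bracket: nonholonomic systems}
Let $E\subset TQ$ be a constraint distribution with orthogonal projector
$P$. Both anchors are the inclusion, and
$B(\sigma,\sigma')=P[\sigma,\sigma']$. We may take
$D^l=D^r=P\circ\nabla^{\mathcal G}$. Let $H=\frac12|p|^2+V(q)$, and let
$p^\sharp\in E$ be the vector dual to $p$. The connection is metric, so
$\varrho^r(v)H=\beta(p^\sharp)+dV(b)$ and $\xi_H=(p^\sharp,-dV|_E)$. We
recover the Lagrange--d'Alembert equations
\[
\dot q\in E,\qquad
P\big(\nabla^{\mathcal G}_{\dot q}\dot q+\operatorname{grad}V\big)=0 .
\]

\section{Conclusions}

The symplectic realization rests on the formulas \eqref{anchor} and
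\eqref{key}, which concern one connection at a time. Exactness and the
formula for $d^A\Omega$ hold for any two connections. The bracket of $E$
is used only once, through \eqref{split}, to recognize the resulting
vector field as $X_H$. This explains why the theorem needs neither
skew-symmetry nor the Jacobi identity.

\appendix

\section{Connections on anchored vector bundles}\label{app}

Let $E\to Q$ be a vector bundle and $\rho:E\to TQ$ a bundle map. A
\emph{$\rho$-connection} on $E$ \cite{CL} is an $\R$-bilinear map
$(\sigma,\sigma')\mapsto D_\sigma\sigma'$ on $\Gamma(E)$ such that
\[
D_{f\sigma}\sigma'=fD_\sigma\sigma',\qquad
D_\sigma(f\sigma')=\rho(\sigma)(f)\,\sigma'+fD_\sigma\sigma' .
\]
By the first rule, $D_a$ makes sense for a single vector $a\in E$. Such
connections exist: take $D_a=\widetilde\nabla_{\rho(a)}$ for an ordinary
linear connection $\widetilde\nabla$ on $E$. The derivatives of a
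section $\kappa$ of $E^*$ and of a bilinear form $\omega$ on $E$ are the
tensors
\begin{align}
(D_a\kappa)(\sigma)&=\rho(a)\big(\kappa(\sigma)\big)-\kappa(D_a\sigma),
\label{dual}\\
(D_a\omega)(\sigma,\sigma')&=\rho(a)\big(\omega(\sigma,\sigma')\big)
-\omega(D_a\sigma,\sigma')-\omega(\sigma,D_a\sigma').\notag
\end{align}
On $E\oplus E^*$, the operator $D_a$ acts on each summand. The same
definitions apply to $W\to E^*$ with a bundle map $\varrho:W\to TE^*$.

\end{document}
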